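\documentclass{amsart}

\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\cP{{\mathcal P}}
\def\cV{{\mathcal V}}
\def\cX{{\mathcal X}}
\def\cO{{\mathcal O}}
\def\m{{\mathfrak m}}
\def\Gt{{\widetilde G}}
\def\eps{\varepsilon}
\def\ind{{\mathrm{ind}}}

\newcommand\sgn{\operatorname{sgn}}
\newcommand\diag{\operatorname{diag}}

\numberwithin{equation}{subsection}

\newtheorem{bigtheorem}{Theorem}
\newtheorem{conjecture}[bigtheorem]{Conjecture}
\newtheorem{bigprop}[bigtheorem]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theorem}[equation]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[The Euler Class and $K_2$]{The Euler Class and $K_2$ for Flat Plane Bundles}
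\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that cap product with the Euler class maps the fourth homology of the
discrete group $SL_2(\R)$ onto the divisible part of $K_2(\R)$. Thus the Gysin
map to the third homology of the universal covering group kills that divisible
part. This refutes an assertion of Parry and Sah whose validity was recently
left open by Kitano, Mitsumatsu and Morita. We deduce that the third integral
homology of the universal covering group is
$\Q\oplus (K_3^{\ind}(\R)\otimes\Q)$. We also determine the rational image over
every Euclidean field, where surjectivity holds exactly when the field is
archimedean. The corresponding statement in higher degrees is left as a
conjecture.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G=SL_2(\R)$ and let $\Gt$ be its universal covering group. Regard both as
discrete groups. The class $e\in H^2(G,\Z)$ of the central extension
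$$
0\to\Z\to\Gt\to G\to 1
$$
is the Euler class of the universal flat plane bundle. Since $G$ is perfect,
the Gysin sequence of this extension contains the segment
\begin{equation}\label{gysin}\tag{1}
H_4(G)\xrightarrow{\ e\,\cap\ } H_2(G)\xrightarrow{\ \mu\ } H_3(\Gt)
\longrightarrow H_3(G)\longrightarrow 0 .
\end{equation}
Geometrically, $\mu$ pulls a flat plane bundle over a closed surface back to
the total space of its own circle bundle.

Two of these groups are known in terms of algebraic $K$-theory. By the work of
Matsumoto \cite{Ma}, Moore \cite{Mo}, and Sah and Wagoner \cite{SW},
\begin{equation}\label{H2}\tag{2}
H_2(G)\cong\Z\oplus K_2^0(\R).
\end{equation}
The projection to $\Z$ is the Euler number, and $K_2^0(\R)$ is the subgroup of
$K_2(\R)$ generated by the symbols of positive numbers. It is a rational vector
space of uncountable dimension. The group $H_3(G)$, first studied by Parry and
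Sah \cite{PS}, is the indecomposable part $K_3^\ind(\R)$ of $K_3(\R)$
\cite{Sa,CC}. To find $H_3(\Gt)$, one therefore needs the kernel of $\mu$.

The square of $e$ is a Pontryagin class, so it vanishes rationally by
Chern--Weil theory. Hence $\ker\mu\subseteq K_2^0(\R)$. We show that equality
holds.

\begin{bigtheorem}\label{thm1}
The kernel of $\mu$ is $K_2^0(\R)$. Equivalently, cap product with the Euler
class maps $H_4(SL_2(\R),\Z)$ onto $K_2^0(\R)$.
\end{bigtheorem}

\noindent In particular, the multiples of $e$ are the only classes in
$H^2(G,\Q)$ whose product with $e$ is zero. The opposite conclusion has been in
the literature since 1983. Kitano, Mitsumatsu and Morita \cite{KMM}, in their
work on real analytic foliations, examine an assertion of \cite{PS} to the
effect that $\mu$ is injective. They point out that the vanishing of $e^2$ does
not account for the summand $K_2^0(\R)$, and report that they could not find a
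proof of injectivity there. We take the formulation of the problem from their
paper. The description of $H_3(G)$ is not affected, as it has an independent
proof \cite{CC}.

To prove Theorem~\ref{thm1} one has to produce $4$-cycles, and the usual sources
are of no help. In $SL_4(\R)$ one could multiply a Fuchsian surface in one block
by a torus in the other. In $G$, however, non-central elements have abelian
centralizers, and $e$ vanishes rationally on abelian subgroups. Arithmetic
groups do not help either, since $K_2$ of a number field is torsion. The cycles
we use come from single configurations of five points on the projective line.

The construction works over any \emph{Euclidean} field $F$, that is, any ordered
field whose positive elements are squares. Put $K(F)=K_2(F)\otimes\Q$. There are
classes
$$
e\in H^2(SL_2(F),\Q)\quad\text{and}\quad\kappa\in H^2(SL_2(F),K(F)),
$$
the Euler class of the ordering and the Matsumoto class; cocycles for them are
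given in Section~\ref{classes}. A superscript $\pm$ will denote the
$(\pm1)$-eigenspace of conjugation by $\diag(-1,1)$. Call a positive element of
$F$ \emph{moderate} if it lies between two positive rational numbers.

\begin{bigtheorem}\label{thm2}
Let $F$ be a Euclidean field.
\begin{enumerate}
\item[(i)] Each pair $a,b\in F$ with $a<1$, $b<1$ and $a+b>1$ determines a class
$[a,b]\in H_4(SL_2(F),\Q)^-$. These classes span $H_4(SL_2(F),\Q)^-$, and
$$
\langle e\cup\kappa,[a,b]\rangle=\tfrac18\{a,b\}.
$$
\item[(ii)] The image of $e\cup\kappa:H_4(SL_2(F),\Q)\to K(F)$ is the span of
the symbols $\{a,b\}$ with $a$ and $b$ moderate. It is all of $K(F)$ if and only
if $F$ is archimedean.
\end{enumerate}
\end{bigtheorem}

\noindent Thus $H_4(SL_2(\R),\Q)^-$ has uncountable dimension. It is entirely
unstable, since conjugation by $\diag(-1,1)$ becomes inner in $SL_3(\R)$.

Here is the idea of the proof. The anti-invariant homology is computed by
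configurations of points of $\PP^1(F)$, with no contribution from stabilizers.
Every configuration of four points has a mirror symmetry, which makes it zero as
a chain. Every configuration of five points is therefore a cycle. The cocycle
for $\kappa$ cannot be evaluated on such a cycle, because it depends on a choice
of vectors over the points. The main step, Proposition~\ref{identity}, removes
this dependence from the product $e\cup\kappa$ by an explicit coboundary, and
what remains is a single symbol. For $F=\R$ this gives Theorem~\ref{thm1} modulo
torsion. A Baire category argument then gives it over $\Z$.

\medskip

With the kernel of $\mu$ in hand, we can solve the extension problem in
(\ref{gysin}). The group $H_3(\Gt)$ is the oriented bordism group of flat
$\Gt$-bundles over $3$-manifolds.

\begin{bigtheorem}\label{thm3}
The group $H_3(\Gt,\Z)$ is uniquely divisible, and there is an exact sequence
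$$
0\to\Q\to H_3(\Gt,\Z)\to K_3^\ind(\R)\otimes\Q\to0 .
$$
The subspace $\Q$ is spanned by the fundamental class of a compact quotient of
the Lie group $\Gt$.
\end{bigtheorem}

\noindent It follows that the Seifert volume and the class in
$K_3^\ind(\R)\otimes\Q$ are complete bordism invariants, and that every flat
$\Gt$-bundle over the $3$-torus bounds; see \ref{bordism}.

These results suggest a statement in all degrees, which we have not proved.

\begin{conjecture}\label{conj}
For every $n\ge0$, cap product with $e$ is an isomorphism
$$
H_{n+2}(SL_2(\R),\Q)^-\longrightarrow H_n(SL_2(\R),\Q)^+ .
$$
\end{conjecture}

This is true for $n\le1$, and Theorem~\ref{thm1} gives surjectivity for $n=2$.
Injectivity for $n=2$ would give a presentation of $K(\R)$ in which
bilinearity is not imposed.

\begin{bigprop}\label{prop5}
The space $H_4(SL_2(\R),\Q)^-$ has generators $[a,b]$, where $a,b<1<a+b$, and
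defining relations
$$
[a,b]=-[b,a],\qquad [a,b]=\Big[b,\frac{1-b}{a}\Big],\qquad
\sum_{i\in\Z/6}(-1)^i[a_i,a_{i+1}]=0 .
$$
In the last of these, $(x_i)_{i\in\Z/6}$ runs over the cyclically ordered
sextuples in $\PP^1(\R)$, and
$$
a_i=\frac{(x_{i+2}-x_{i+1})(x_{i+3}-x_i)}{(x_{i+2}-x_i)(x_{i+3}-x_{i+1})}.
$$
Conjecture~\ref{conj} holds for $n=2$ if and only if $[a,b]\mapsto\{a,b\}$
identifies this space with $K(\R)$.
\end{bigprop}

The cycles are constructed in Section~\ref{config}, and the two classes of
degree two are reviewed in Section~\ref{classes}. In Section~\ref{product} we
compute their product and prove Theorems~\ref{thm2} and~\ref{thm1}.
Theorem~\ref{thm3} is proved in Section~\ref{third}. Section~\ref{evidence}
contains what we know about the conjecture. The homological algebra we need is
collected in Appendix~\ref{app}.

\subsection{Conventions}\label{conv}
All homology is that of discrete groups, with integer coefficients unless others
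are shown. The group $K(F)$ is written additively. In it the symbol $\{x,y\}$ is
bimultiplicative and alternating, depends only on $|x|$ and $|y|$, and vanishes
when $x+y=1$.

Throughout, $F$ is a Euclidean field, and
$$
\Gamma=\{g\in GL_2(F):\det g=\pm1\},\qquad r=\diag(-1,1)\in\Gamma .
$$
The map $\Gamma\to PGL_2(F)$ is onto, with kernel $\pm1$. For a rational vector
space $A$, let $A^\eps$ be $A$ with $\Gamma$ acting through the determinant. By
Shapiro's lemma, the map induced by inclusion gives an identification
\begin{equation}\label{shapiro}
H_n(SL_2(F),\Q)^-= H_n(\Gamma,\Q^\eps).
\end{equation}
Under it, evaluating a class in $H^n(\Gamma,A^\eps)$ is the same as evaluating
its restriction to $SL_2(F)$. That restriction vanishes on $H_n(SL_2(F),\Q)^+$.

A tuple of distinct points of $\PP^1(F)=F\cup\{\infty\}$ is \emph{positive} if
some cyclic permutation of it is increasing. Elements of $\Gamma$ of determinant
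$1$ preserve the cyclic order, and the others reverse it. A tuple of vectors in
$F^2$ is positive if its image in $\PP^1(F)$ is.

\section{Configurations on the Projective Line}\label{config}

Computing the homology of $SL_2$ from configurations of points is the method of
Bloch and Wigner; see \cite{DS}. We apply it with coefficients in $\Q^\eps$.

\subsection{Two acyclic complexes}
Let $\cP$ be the simplicial complex whose simplices are the non-empty finite
subsets of $\PP^1(F)$. Let $\cV$ be the one whose simplices are the non-empty
finite sets of pairwise linearly independent vectors in $F^2-\{0\}$. Since $F$
is infinite, every finite subcomplex of either one lies in a cone, so both are
acyclic. The group $\Gamma$ acts on both, and the projection
$$
\pi:\cV\to\cP
$$
is equivariant. We write $C_\bullet$ for oriented simplicial chains with rational
coefficients, so cochains are alternating functions of the vertices. An
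equivariant cocycle on $\cP$ or $\cV$ determines a cohomology class of $\Gamma$,
and $\pi^*$ does not change this class (see \ref{comparison}).

\subsection{Twisted homology}
We use the standard fact that $H_\bullet(H,M)=0$ whenever a central element of
$H$ acts on the rational vector space $M$ by a rational scalar other than $1$.

\begin{proposition}\label{twisted}
The comparison map of \ref{comparison} is an isomorphism
$$
H_n(\Gamma,\Q^\eps)\cong H_n\big(C_\bullet(\cP)\otimes_\Gamma\Q^\eps\big)
\qquad\text{for all }n .
$$
\end{proposition}

\begin{proof}
It suffices to show that $H_q(\Gamma,C_p(\cP)\otimes\Q^\eps)=0$ for $q>0$ and
all $p$. By Shapiro's lemma, this group is a direct sum of homology groups of
stabilizers of $p$-simplices. The coefficients are $\Q^\eps$, twisted by the
orientation character of the simplex.

For $p\ge2$ the stabilizers are finite, and there is nothing to prove.

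For $p=1$ there is one orbit. The stabilizer of $\{0,\infty\}$ contains the
diagonal subgroup $T$ of $\Gamma$ with index two. The group $T$ is abelian, and
$r\in T$ acts on the coefficients by $-1$. So the homology of $T$ vanishes, and
by transfer so does that of the stabilizer.

For $p=0$ the stabilizer is $F\rtimes T$. Its Hochschild--Serre spectral
sequence has
$$
E^2_{i,j}=H_i\big(T,\ {\textstyle\bigwedge^j_\Q F}\otimes\Q^\eps\big).
$$
If $j=0$, then $r$ acts on the coefficients by $-1$. If $j>0$, then
$\diag(2,1/2)$ acts by $4^j$. Hence $E^2=0$.
\end{proof}

\begin{lemma}\label{mirror}
$C_3(\cP)\otimes_\Gamma\Q^\eps=0$.
\end{lemma}

\begin{proof}
Every $3$-simplex is a translate of one of the form $\{0,s,t,\infty\}$ with
$0<s<t$. The map $x\mapsto st/x$ is induced by an element of $\Gamma$ of
determinant $-1$. It exchanges $0$ with $\infty$ and $s$ with $t$, which is an
even permutation. So the corresponding generator equals its own negative.
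\end{proof}

\begin{corollary}\label{H3H4}
We have $H_3(SL_2(F),\Q)^-=0$, and $H_4(SL_2(F),\Q)^-$ is the cokernel of
$$
\partial: C_5(\cP)\otimes_\Gamma\Q^\eps\to C_4(\cP)\otimes_\Gamma\Q^\eps .
$$
\end{corollary}

\noindent The first assertion is known; Hutchinson \cite{H3} proves it for
general fields. It is the second that we shall exploit.

\subsection{Pentagons}\label{pentagons}
For vectors $v_i,v_j\in F^2$, write $\Delta_{ij}=|\det(v_i,v_j)|$. This is
invariant under $\Gamma$. For a positive quadruple, the Pl\"ucker relation takes
the form of Ptolemy's identity
\begin{equation}\label{ptolemy}
\Delta_{01}\Delta_{23}+\Delta_{12}\Delta_{30}=\Delta_{02}\Delta_{13}.
\end{equation}

A \emph{pentagon} is a positive quintuple $(x_i)_{i\in\Z/5}$ in $\PP^1(F)$.
Choose vectors $v_i$ over the points $x_i$, and put
\begin{equation}\label{sdu}
s_i=\Delta_{i+2,i+3},\qquad d_i=\Delta_{i-1,i+1},\qquad
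u_i=\frac{s_i\,d_i}{d_{i+2}\,d_{i+3}} .
\end{equation}
The positive quadruple $(v_{i+1},v_{i+2},v_{i+3},v_{i+4})$ has, in order, sides
$s_{i-1},s_i,s_{i+1},d_i$ and diagonals $d_{i+2},d_{i+3}$. So $u_i$ is one of
its cross-ratios and does not depend on the choice of vectors. From (\ref{sdu})
we get $u_{i-1}u_{i+1}=s_{i-1}s_{i+1}/(d_{i+2}d_{i+3})$, and (\ref{ptolemy})
becomes
\begin{equation}\label{gauss}
u_i+u_{i-1}u_{i+1}=1 .
\end{equation}
These are the classical relations of the \emph{pentagramma mirificum}, and the
$u_i$ are the dihedral coordinates of \cite{FB}.

Every pentagon is carried by $SL_2(F)$ to exactly one pentagon of the form
\begin{equation}\label{normal}
(x_0,\dots,x_4)=(1-b,\ a,\ 1,\ \infty,\ 0),\qquad a,b<1<a+b .
\end{equation}
For this one, $u_0=(x_1-x_4)/(x_2-x_4)=a$ and $u_1=(x_2-x_0)/(x_2-x_4)=b$.

\begin{definition}\label{ab}
The class $[a,b]\in H_4(SL_2(F),\Q)^-$ is the class, under Corollary~\ref{H3H4},
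of the oriented simplex (\ref{normal}).
\end{definition}

\noindent Every oriented $4$-simplex of $\cP$ is a pentagon up to sign, so these
classes span.

\section{The Euler and Matsumoto Classes}\label{classes}

Nothing in this section is new. We give the short proofs in order to fix the
normalizations.

\subsection{The orientation cocycle}
Let $o$ be the alternating $2$-cochain on $\cP$ that equals $1$ on positive
triples. It is an equivariant cocycle with values in $\Q^\eps$. Put
$$
e=\tfrac14[o]\in H^2(\Gamma,\Q^\eps),
$$
and use the same letter for the restriction to $SL_2(F)$.

When $F=\R$, the class $[o]$ is, up to sign, twice the Euler class of the flat
$\PP^1(\R)$-bundle \cite[Ch.~10]{Fr}. The latter is, up to sign, twice the Euler
class of the plane bundle. We choose the generator $z$ of $\ker(\Gt\to G)$ so
that $e$ is the rational image of the class $e$ of the introduction.

\subsection{The $K_2$-valued cocycle}
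For positive $x,y,w\in F$, put
$$
\tau(x,y,w)=\{x,y\}+\{y,w\}+\{w,x\}=\{x/w,\,y/w\}=\{y/x,\,w/y\}.
$$
Define a $2$-cochain on $\cV$ by
\begin{equation}\label{kappa}
\kappa(v_0,v_1,v_2)=\tau(\Delta_{01},\Delta_{12},\Delta_{20})\in K(F).
\end{equation}
It is alternating and $\Gamma$-invariant. This is the $K_2$ form of Penner's
formula \cite{Pe} for the Weil--Petersson form, as used by Fock and Goncharov
\cite{FG}.

\begin{lemma}
The cochain $\kappa$ is a cocycle.
\end{lemma}

\begin{proof}
Since $\delta\kappa$ is alternating, it is enough to evaluate it on a positive
quadruple. Write $a,b,c,d$ for the sides
$\Delta_{01},\Delta_{12},\Delta_{23},\Delta_{30}$, and $p,q$ for the diagonals
$\Delta_{02},\Delta_{13}$. Expanding the symbols gives
$$
-\delta\kappa=\tau(a,b,p)+\tau(p,c,d)-\tau(a,q,d)-\tau(b,c,q)
=\tau(ac,bd,pq)=\Big\{\frac{ac}{pq},\frac{bd}{pq}\Big\}.
$$
This vanishes by (\ref{ptolemy}).
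\end{proof}

We write $\kappa$ also for the resulting class in $H^2(\Gamma,K(F))$ and for its
restriction to $SL_2(F)$.

\subsection{Torus cycles}
For $a>0$ let $h(a)=\diag(a,a^{-1})$. For $a,b>0$, let
$c(a,b)\in H_2(SL_2(F))$ be the class of the bar cycle
$[h(a)|h(b)]-[h(b)|h(a)]$. It is bimultiplicative in $a$ and $b$.

\begin{lemma}\label{torus}
$\langle\kappa,c(a,b)\rangle=-2\{a,b\}$.
\end{lemma}

\begin{proof}
For $t>0$ put $v_t=(t,t^{-1})$, and let $w=(1,0)$. These vectors are pairwise
independent. The pullback of $\kappa$ along $h$ is represented by the
homogeneous cocycle $(q,s,t)\mapsto\kappa(v_q,v_s,v_t)$, taken to be zero when
two arguments agree. By (\ref{kappa}),
$$
\kappa(w,v_s,v_t)=\varphi(s,t)-\{s,t\},\qquad\text{where}\quad
\varphi(s,t)=\big\{t/s,\ |t/s-s/t|\big\}
$$
for $s\ne t$, and $\varphi(s,s)=0$. The cocycle identity on $(w,v_q,v_s,v_t)$
now gives
$$
\kappa(v_q,v_s,v_t)=\delta\varphi(q,s,t)-\{s/q,\,t/s\}.
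$$
Both sides vanish when two arguments agree. As $\varphi$ is invariant under
scaling, the pullback of $\kappa$ is represented by $[a|b]\mapsto-\{a,b\}$.
\end{proof}

We need (\ref{H2}) in the following precise form.

\begin{theorem}[\cite{Ma,Mo,SW}]\label{known2}
The Euler number $H_2(SL_2(\R))\to\Z$ is onto. Stabilization maps its kernel
isomorphically onto $K_2^0(\R)$, and takes $c(a,b)$ to $2\{a,b\}$, up to a
universal sign. The group $K_2^0(\R)$ is uniquely divisible and has index two in
$K_2(\R)$.
\end{theorem}

\noindent For the value on $c(a,b)$ see also \cite[\S4]{H2}, and for the last
sentence see \cite{Su}. We identify the kernel with $K_2^0(\R)$. Comparing with
Lemma~\ref{torus}, we obtain:

\begin{corollary}\label{detect}
The group $K_2^0(\R)\subset H_2(SL_2(\R))$ is generated by the $c(a,b)$, and
$\kappa$ maps it isomorphically onto $K(\R)$.
\end{corollary}

\section{The Cup Product}\label{product}

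\subsection{Two twisted cochains}
For a pentagon, (\ref{gauss}) gives $\{u_i,u_{i-1}u_{i+1}\}=0$, that is,
$\{u_{i-1},u_i\}=\{u_i,u_{i+1}\}$. So
\begin{equation}\label{omega}
\omega(x_0,\dots,x_4)=\{u_i,u_{i+1}\}
\end{equation}
does not depend on $i$. Cyclic permutations of five letters are even, so
(\ref{omega}) extends uniquely to an alternating $4$-cochain $\omega$ on $\cP$.

For a positive quadruple of vectors, put
\begin{equation}\label{beta}
\beta(v_0,v_1,v_2,v_3)=
\Big\{\frac{\Delta_{02}}{\Delta_{13}},\
\Delta_{01}\Delta_{12}\Delta_{23}\Delta_{30}\Big\}
-3\{\Delta_{02},\Delta_{13}\}.
\end{equation}
Rotating the quadruple by one step is an odd permutation. It exchanges the two
diagonals, and so changes the sign of (\ref{beta}). Hence (\ref{beta}) extends
uniquely to an alternating $3$-cochain $\beta$ on $\cV$.

\begin{lemma}
The cochains $\omega$ and $\beta$ are $\Gamma$-equivariant with values in
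$K(F)^\eps$.
\end{lemma}

\begin{proof}
Invariance under $SL_2(F)$ is clear. Let $\det g=-1$. If $(x_i)$ is a pentagon,
then so is $(gx_{-i})$. It is an even permutation of $(gx_i)$, and its
coordinates are the $u_{-i}$. Therefore
$$
\omega(gx_0,\dots,gx_4)=\{u_0,u_{-1}\}=-\omega(x_0,\dots,x_4).
$$
If $(v_0,v_1,v_2,v_3)$ is positive, then so is $(gv_3,gv_2,gv_1,gv_0)$. It is an
even permutation of $(gv_i)$, and it has the two diagonals exchanged. So $\beta$
changes sign as well.
\end{proof}

\subsection{The main identity}
We form the cup product of alternating cochains by formula (\ref{cup}) of the
appendix.

\begin{proposition}\label{identity}
On $\cV$ one has
$$
\pi^*o\cup\kappa=\tfrac12\,\pi^*\omega+\tfrac16\,\delta\beta .
$$
\end{proposition}

\begin{proof}
Both sides are alternating, so we may evaluate on a positive quintuple
$(v_i)_{i\in\Z/5}$. We use the notation (\ref{sdu}), and all sums are over
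$i\in\Z/5$. Put
$$
S=\sum\{s_i,s_{i+1}\},\qquad X_k=\sum\{s_{i+k},d_i\},\qquad
D_k=\sum\{d_i,d_{i+k}\}.
$$
Then $D_0=0$, $D_3=-D_2$ and $D_4=-D_1$. Put $A=X_1-X_4$ and $B=X_2-X_3$. We
express each of the three terms through $S,A,B,D_1,D_2$.

\smallskip\noindent
\emph{The cup product.} Let
\begin{align*}
E_i&=\kappa(v_{i-1},v_i,v_{i+1})=\tau(s_{i+2},s_{i+3},d_i),\\
M_i&=\kappa(v_i,v_{i+2},v_{i+3})=\tau(d_{i+1},s_i,d_{i-1}).
\end{align*}
Expanding $\tau$, we find $\sum E_i=S-B$ and $\sum M_i=A+D_2$.

A summand in (\ref{cup}) is unchanged when the first two vertices, or the last
two, are exchanged. So the $120$ summands fall into $30$ groups of four equal
ones. Six groups have $v_0$ as the middle vertex. Writing $\kappa_{jkl}$ for
$\kappa(v_j,v_k,v_l)$ and taking one summand from each of these six, we get
$$
\kappa_{034}-\kappa_{024}+\kappa_{023}+\kappa_{014}-\kappa_{013}+\kappa_{012}
=E_4+E_0+E_1+M_0-M_2-M_3 .
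$$
The other groups are obtained from these by cyclic permutations, which are even.
Hence
\begin{equation}\label{c1}
30\,(\pi^*o\cup\kappa)=3\sum E_i-\sum M_i=3S-A-3B-D_2 .
\end{equation}

\smallskip\noindent
\emph{The cochain $\omega$.} Write $u_i=s_it_i$, where
$t_i=d_i/(d_{i+2}d_{i+3})$. Then
$$
5\,\omega=\sum\{u_i,u_{i+1}\}
=S+\sum\{s_i,\,t_{i+1}/t_{i-1}\}+\sum\{t_i,t_{i+1}\}.
$$
We have $t_{i+1}/t_{i-1}=d_{i+1}^2d_{i+2}/(d_{i+3}d_{i+4}^2)$ and
$\sum\{s_i,d_{i+k}\}=X_{-k}$. So the middle term is
$$
2X_4+X_3-X_2-2X_1=-2A-B.
$$
In the last term, the three factors of $t_i$ contribute
$$
(D_1-D_3-D_4)+(-D_4+D_1+D_2)+(-D_3+D_0+D_1)=5D_1+3D_2 .
$$
Therefore
\begin{equation}\label{c2}
5\,\omega=S-2A-B+5D_1+3D_2 .
\end{equation}

\smallskip\noindent
\emph{The coboundary.} Since $\beta$ is alternating,
$\delta\beta=\sum\beta(v_{i+1},v_{i+2},v_{i+3},v_{i+4})$. The sides and diagonals
of these quadruples were listed after (\ref{sdu}), and we obtain
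\begin{align*}
\delta\beta
&=\sum\{d_{i+2}/d_{i+3},\ s_{i-1}s_is_{i+1}d_i\}-3\sum\{d_{i+2},d_{i+3}\}\\
&=-(X_2+X_3+X_4)+(X_1+X_2+X_3)-D_2+D_3-3D_1 .
\end{align*}
That is,
\begin{equation}\label{c3}
\delta\beta=A-3D_1-2D_2 .
\end{equation}

Three times (\ref{c2}) plus five times (\ref{c3}) is $3S-A-3B-D_2$. By
(\ref{c1}), this says that $30\,(\pi^*o\cup\kappa)=15\,\pi^*\omega+5\,\delta\beta$.
\end{proof}

\begin{corollary}\label{class}
The cochain $\omega$ is a cocycle on $\cP$, and $e\cup\kappa=\frac18[\omega]$ in
$H^4(\Gamma,K(F)^\eps)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{identity}, $\pi^*\delta\omega=0$. Every simplex of $\cP$
lifts to $\cV$, so $\delta\omega=0$. The second assertion follows from
Lemma~\ref{cuplemma} and $[o]=4e$.
\end{proof}

\begin{remark}
Applying $d\log$ to $\delta\omega=0$ gives a six-term relation among logarithmic
$2$-forms on the moduli space of six points on a line. Relations of this kind
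were studied in web geometry by Damiano \cite{Da} and Pirio \cite{Pi}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm2}}
The classes $[a,b]$ were defined in \ref{ab}, where we saw that they span. Both
$[a,b]$ and $e\cup\kappa$ are now represented on $\cP$, so their pairing can be
computed there (see \ref{comparison}). By Corollary~\ref{class} and
(\ref{normal}), it is $\frac18\{u_0,u_1\}=\frac18\{a,b\}$. This proves (i).

Let $I$ be the image of $e\cup\kappa$. This class vanishes on
$H_4(SL_2(F),\Q)^+$, so $I$ is spanned by the values of $\omega$ on pentagons.
The coordinates of a pentagon lie between $0$ and $1$, and (\ref{gauss}) gives
$u_i+u_{i+1}>1$. So no two consecutive coordinates are both at most $\frac12$.
Since five is odd, some two consecutive coordinates both exceed $\frac12$.
Conversely, any two elements of $J=\{x\in F:\frac12<x<1\}$ occur as $u_0,u_1$.
Hence
$$
I=\operatorname{span}\big\{\{a,b\}:a,b\in J\big\}.
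$$
The set $J$ generates the group of moderate elements. Indeed, if $x$ is moderate,
there is a least integer $k$ with $(3/4)^kx<1$, and then $(3/4)^kx\in J$. This
gives the description of $I$ in (ii). If $F$ is archimedean, every positive
element is moderate, so $I=K(F)$.

Suppose that $F$ is not archimedean. We use a form of the tame symbol. Let $\cO$
be the valuation ring of elements bounded by an integer, let $\m$ be its maximal
ideal, and choose a non-zero $t\in\m$. The element $t$ has infinite order modulo
$\cO^\times$, and $2$ has infinite order modulo $1+\m$. So there are
homomorphisms $\alpha,\lambda:F^\times\to\Q$ with
$$
\alpha(\cO^\times)=0,\quad\alpha(t)=1,\qquad\lambda(1+\m)=0,\quad\lambda(2)=1 .
$$
Put $\psi(x,y)=\alpha(x)\lambda(y)-\alpha(y)\lambda(x)$. If $x+y=1$, then either
$x$ and $y$ are both in $\cO^\times$, or one of $x$, $y$, $-x/y$ lies in $1+\m$.
In each case $\psi(x,y)=0$. So $\psi$ defines a linear form on $K(F)$. It
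vanishes on $I$, and takes the value $1$ on $\{t,2\}$. Hence $I\neq K(F)$.
\qed

\subsection{Proof of Theorem~\ref{thm1} (modulo torsion)}\label{rational}
Now take $F=\R$. Since $e^2$ vanishes rationally, $e\cap H_4(G)$ lies in the
kernel $K_2^0(\R)$ of the Euler number. The same holds with rational
coefficients, and $K_2^0(\R)$ is already a rational vector space. By
Theorem~\ref{thm2}(i), Lemma~\ref{torus} and Corollary~\ref{detect},
\begin{equation}\label{cap}
e\cap[a,b]=-\tfrac1{16}\,c(a,b)\quad\text{in }H_2(G,\Q),\qquad a,b<1<a+b .
\end{equation}
For $a,b>0$, put
$$
m(a,b)=\mu\big(c(a,b)\big)\in H_3(\Gt).
$$
By (\ref{cap}) and the exactness of (\ref{gysin}), $m(a,b)$ has finite order
when $a,b\in(\frac12,1)$. As $m$ is bimultiplicative, it has finite order for all
$a,b>0$.

\subsection{Integer coefficients}
By Corollary~\ref{detect}, it remains to show that $m=0$. A divisible group can
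have non-zero torsion quotients, so we need a bound on the order of $m(a,b)$
that is independent of $a$ and $b$.

Let $\tilde h:\R_{>0}\to\Gt$ be the continuous homomorphism lifting $h$. The
extension $\Gt\to G$ splits over the image of $h$. By naturality of the Gysin
sequence, $m(a,b)$ is represented, up to a universal sign, by the bar cycle
$$
\gamma(a,b)=\sum_{\sigma\in S_3}\sgn(\sigma)\,
[g_{\sigma(1)}|g_{\sigma(2)}|g_{\sigma(3)}],\qquad
(g_1,g_2,g_3)=\big(z,\tilde h(a),\tilde h(b)\big).
$$

For an integer $N\ge1$ and a finite sequence of integers $\nu=(n_1,\dots,n_k)$,
let
$$
Z_{N,\nu}\subset\R_{>0}^2\times(\Gt^4)^k
$$
be the set of $(a,b,\sigma_1,\dots,\sigma_k)$ for which
\begin{equation}\label{fill}
N\gamma(a,b)-\sum_{j=1}^k n_j\,\partial\sigma_j=0
\end{equation}
in the unnormalized bar complex. In this paragraph $\Gt$ carries its Lie group
topology. The left side of (\ref{fill}) is a formal sum, with fixed integer
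coefficients, of a fixed number of points of $\Gt^3$, each depending
continuously on the parameters. Such a sum vanishes if and only if its terms can
be partitioned into blocks so that, in each block, the points coincide and the
coefficients add up to zero. There are finitely many partitions, so $Z_{N,\nu}$
is closed. Its projection to $\R_{>0}^2$ is therefore a countable union of
compact sets.

By \ref{rational}, these countably many projections cover $\R_{>0}^2$. By Baire's
theorem, one of them contains a product $U\times V$ of non-empty open intervals.
For the corresponding $N$, we have $N\,m(a,b)=0$ on $U\times V$. Each of $U$ and
$V$ generates the group $\R_{>0}$, so $N\,m(a,b)=0$ for all $a,b>0$. Finally,
$$
m(a,b)=N\,m(a^{1/N},b)=0 .
$$
This completes the proof of Theorem~\ref{thm1}. \qed

\section{Proof of Theorem~\ref{thm3}}\label{third}

In this section $F=\R$.

\subsection{The third homology of $G$}
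We use the following known result.

\begin{theorem}\label{known3}
The natural map $H_3(G)\to K_3^\ind(\R)$ is an isomorphism. This group is
divisible, and its torsion subgroup $W$ is isomorphic to $\Q/\Z$.
\end{theorem}

\noindent For the isomorphism see \cite{Sa} and \cite[Theorem~6.1]{CC}. The
group $K_3(\R)$ is divisible by \cite{Su}, hence so is its quotient. The torsion
subgroup of $K_3^\ind(\R)$ is $H^0(\R,\Q/\Z(2))=\Q/\Z$ by \cite{L,MS}.

By Theorem~\ref{thm1}, the sequence (\ref{gysin}) reduces to
\begin{equation}\label{short}
0\to\Z\to H_3(\Gt)\to H_3(G)\to0 .
\end{equation}

\subsection{Torsion}
As $e^2$ vanishes rationally, it is the Bockstein of a class
$\widehat c\in H^3(G,\Q/\Z)$. This class plays the role of the Cheeger--Simons
class \cite{CS}, and it detects torsion for the usual reason.

\begin{lemma}\label{chat}
The homomorphism $\widehat c:H_3(G)\to\Q/\Z$ is injective on $W$.
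\end{lemma}

\begin{proof}
Let $C\subset SO(2)$ be the cyclic subgroup of order $N$. The restriction of $e$
generates $H^2(C,\Z)$, so that of $e^2$ generates $H^4(C,\Z)\cong\Z/N$. The
Bockstein $H^3(C,\Q/\Z)\to H^4(C,\Z)$ is an isomorphism. Hence $\widehat c$ is
injective on $H_3(C)\cong\Z/N$. It follows that $H_3(C)$ maps isomorphically onto
the unique subgroup of $W$ of order $N$. These subgroups exhaust $W$.
\end{proof}

\begin{corollary}\label{torsionfree}
The group $H_3(\Gt)$ is torsion-free.
\end{corollary}

\begin{proof}
The class $e$ vanishes on $\Gt$, so the pullback of $\widehat c$ lifts to
$H^3(\Gt,\Q)$. It therefore vanishes on every torsion class $x\in H_3(\Gt)$. By
Lemma~\ref{chat}, $x$ maps to zero in $H_3(G)$. So $x$ lies in the subgroup $\Z$
of (\ref{short}), and $x=0$.
\end{proof}

\subsection{The extension}\label{extension}
Let $W'\subset H_3(\Gt)$ be the inverse image of $W$. It is torsion-free, and it
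contains $\Z$ with quotient $W$. So it embeds in $\Q$, and $W'/\Z$ is a subgroup
of $\Q/\Z$ having elements of every order. Hence $W'\cong\Q$. The quotient
$$
H_3(\Gt)/W'=H_3(G)/W
$$
is torsion-free and divisible, so it equals $K_3^\ind(\R)\otimes\Q$. This gives
the exact sequence of Theorem~\ref{thm3}, and shows that $H_3(\Gt)$ is uniquely
divisible.

Let $\Pi\subset G$ be a torsion-free cocompact lattice, and let
$\widetilde\Pi\subset\Gt$ be its inverse image. The fundamental class of $\Pi$
has non-zero Euler number. Its image under $\mu$ is therefore a non-zero element
of $W'$. Up to sign, this image is the fundamental class of the closed
$3$-manifold $\widetilde\Pi\backslash\Gt$. Theorem~\ref{thm3} is proved. \qed

\subsection{Bordism of flat bundles}\label{bordism}
Recall that oriented bordism and integral homology agree in degree three. An
invariant volume form on the contractible Lie group $\Gt$ defines a homomorphism
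$H_3(\Gt)\to\R$, the Seifert volume of Brooks and Goldman \cite{BG}. It is
non-zero on $\widetilde\Pi\backslash\Gt$, hence injective on $W'$. So
Theorem~\ref{thm3} gives:

\begin{corollary}
A flat $\Gt$-bundle over a closed oriented $3$-manifold is the boundary of a
flat $\Gt$-bundle over a compact oriented $4$-manifold if and only if its
Seifert volume is zero and its class in $K_3^\ind(\R)$ is torsion.
\end{corollary}

Conjugation by an element of $\Gamma$ lifts to an automorphism of $\Gt$. If the
element has determinant $-1$, this automorphism inverts the center. So both
$e\,\cap$ and $\mu$ anticommute with $r$, and the Gysin sequence contains the
exact sequence
\begin{multline}\label{minus}
\dots\to H_{n+2}(\Gt,\Q)^-\to H_{n+2}(G,\Q)^-
\xrightarrow{\ e\,\cap\ }H_n(G,\Q)^+\\
\xrightarrow{\ \mu\ }H_{n+1}(\Gt,\Q)^-\to H_{n+1}(G,\Q)^-\to\dots
\end{multline}
The classes $c(a,b)$ are fixed by $r$, while $r$ changes the sign of the Euler
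number. Hence
\begin{equation}\label{H2plus}
H_2(G,\Q)^+=K_2^0(\R),\qquad H_2(G,\Q)^-\cong\Q .
\end{equation}

\begin{corollary}\label{abelian}
The group $\Gamma$ acts trivially on $H_3(\Gt)$. For every abelian subgroup
$L\subset\Gt$, the map $H_3(L)\to H_3(\Gt)$ is zero.
\end{corollary}

\begin{proof}
Take $n=2$ in (\ref{minus}). The map $\mu$ is zero by Theorem~\ref{thm1} and
(\ref{H2plus}), and $H_3(G,\Q)^-=0$ by Corollary~\ref{H3H4}. So
$H_3(\Gt,\Q)^-=0$. Since $H_3(\Gt)$ is torsion-free and inner automorphisms act
trivially, the first assertion follows.

An abelian subgroup of $PSL_2(\R)$ lies in a one-parameter subgroup. So we may
assume that $L$ is the full inverse image in $\Gt$ of the rotation subgroup, the
upper unipotent subgroup, or the diagonal subgroup of $PSL_2(\R)$. In each case
$L$ is torsion-free and abelian, and an element of $\Gamma$ of determinant $-1$
acts on it by inversion. One can take $r$ in the first two cases, and
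$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in the third. This
element acts by $-1$ on $H_3(L)=\bigwedge^3L$, and trivially on the torsion-free
group $H_3(\Gt)$. So the map between them is zero.
\end{proof}

\section{Towards Conjecture~\ref{conj}}\label{evidence}

\subsection{Low degrees}
By (\ref{minus}), Conjecture~\ref{conj} is equivalent to the statement that $r$
acts trivially on $H_\bullet(\Gt,\Q)$. The case $n=0$ follows from
(\ref{H2plus}). For $n=1$ both sides vanish, by Corollary~\ref{H3H4} and because
$G$ is perfect. For $n=2$, what remains is the question stated in
Proposition~\ref{prop5}.

\begin{proof}[Proof of Proposition~\ref{prop5}]
We use Corollary~\ref{H3H4}. By (\ref{normal}), the space
$C_4(\cP)\otimes_\Gamma\Q^\eps$ is generated by the pairs $(u_0,u_1)=(a,b)$,
subject only to the relations coming from cyclic relabeling and from $r$.
Relabeling replaces $(u_0,u_1)$ by $(u_1,u_2)$, and $u_2=(1-u_1)/u_0$ by
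(\ref{gauss}). This is the second relation. The quintuple $(rx_{1-i})$ is a
pentagon with first coordinates $(u_1,u_0)$, and it is an even permutation of
$(rx_i)$. This gives the first relation.

The boundary of a positive sextuple is
$\sum_{i\in\Z/6}(-1)^i(x_{i+1},\dots,x_{i+5})$, and $a_{i+1},a_{i+2}$ are
consecutive coordinates of the $i$th pentagon in this sum. This gives the third
relation.

Finally, $\kappa$ identifies $H_2(G,\Q)^+$ with $K(\R)$, by (\ref{H2plus}) and
Corollary~\ref{detect}. Under this identification $e\cap[a,b]=\frac18\{a,b\}$.
\end{proof}

We do not know how to derive bilinearity of $[a,b]$ from the three relations.

\subsection{Other fields}
Theorem~\ref{thm2}(ii) shows that the analogue of Conjecture~\ref{conj} fails,
already for $n=2$, over every non-archimedean Euclidean field. Indeed, if $t$ is
a positive infinitesimal, the invariant class $c(t,2)$ is not in the image of
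$e\,\cap$. So a proof of the conjecture must use more about $\R$ than that it is
real closed. On the other hand, a theorem of Borel and Yang gives:

\begin{proposition}
The analogue of Conjecture~\ref{conj} holds in all degrees for the field $F$ of
real algebraic numbers.
\end{proposition}

\begin{proof}
Let $k\subset F$ be a number field. By \cite{BY}, restriction identifies the
continuous real cohomology of $SL_2(k\otimes\R)$ with $H^\bullet(SL_2(k),\R)$.
The latter is therefore $\R[e]/(e^2)\otimes H'$, where $H'$ comes from the
archimedean places other than the given one. Choose $a\in k$ negative at the
given place and positive at all other real places. Conjugation by $\diag(a,1)$
changes the sign of $e$ and fixes $H'$. So it induces an involution of
$H_\bullet(SL_2(k),\Q)$ that anticommutes with $e\,\cap$, and $e\,\cap$ maps its
$(-1)$-eigenspace isomorphically onto its $(+1)$-eigenspace.

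Since $-a$ is a square in $F$, the map to $H_\bullet(SL_2(F),\Q)$ carries this
involution to the action of $r$. Every homology class of $SL_2(F)$ comes from some
$k$, and every class killed by $e\,\cap$ comes from a class killed by $e\,\cap$
over some $k$. Projecting such classes to the two eigenspaces gives surjectivity
and injectivity.
\end{proof}

\appendix

\section{Cocycles on acyclic complexes}\label{app}

Let a group $\Gamma$ act simplicially on an acyclic simplicial complex $\cX$. The
facts below are standard consequences of the comparison theorem for resolutions
\cite[I.7, V.3]{Br}.

\subsection{The comparison map}\label{comparison}
Let $B_\bullet\to\Q$ be a projective resolution over $\Q[\Gamma]$. Since
$C_\bullet(\cX)\to\Q$ is a resolution, there is an equivariant chain map
$$
f:B_\bullet\to C_\bullet(\cX)
$$
over $\Q$, unique up to homotopy. The class of an equivariant cocycle $\xi$ on
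$\cX$ is by definition $[\xi]=[\xi\circ f]$. By uniqueness, it is unchanged by
pullback along an equivariant simplicial map of acyclic complexes.

For a $\Q[\Gamma]$-module $M$, the map $f$ also induces the \emph{comparison map}
$$
f_*:H_n(\Gamma,M)\to H_n\big(C_\bullet(\cX)\otimes_\Gamma M\big).
$$
It is immediate from the definitions that
$\langle[\xi],x\rangle=\langle\xi,f_*x\rangle$.

\subsection{Products}
For alternating $2$-cochains $\xi$ and $\eta$ on $\cX$ with values in
$\Q[\Gamma]$-modules, put
\begin{multline}\label{cup}
(\xi\cup\eta)(x_0,\dots,x_4)\\
=\frac1{120}\sum_{\sigma\in S_5}\sgn(\sigma)\,
\xi(x_{\sigma(0)},x_{\sigma(1)},x_{\sigma(2)})\otimes
\eta(x_{\sigma(2)},x_{\sigma(3)},x_{\sigma(4)}).
\end{multline}

\begin{lemma}\label{cuplemma}
If $\xi$ and $\eta$ are equivariant cocycles, then so is $\xi\cup\eta$, and
$[\xi\cup\eta]=[\xi]\cup[\eta]$.
\end{lemma}

\begin{proof}
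Averaging over all orderings of the vertices, with signs, is a chain map from
oriented chains to ordered chains. Follow it by the Alexander--Whitney diagonal
and by the projection of each factor back to oriented chains. The result is an
equivariant chain map over $\Q$,
$$
D:C_\bullet(\cX)\to C_\bullet(\cX)\otimes C_\bullet(\cX),
$$
and $\xi\cup\eta=(\xi\otimes\eta)\circ D$. Let $D_B$ be a diagonal approximation
for $B_\bullet$. Both $D\circ f$ and $(f\otimes f)\circ D_B$ map a projective
resolution of $\Q$ to a resolution of $\Q$, so they are homotopic. Composing with
$\xi\otimes\eta$ gives the assertion.
\end{proof}

\end{document}
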